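# A short proof that virtually nilpotent mod-$p$ Iwasawa algebras are catenary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a nilpotent-by-finite compact $p$-adic analytic group and $k$ a finite field of characteristic $p$. Woods proved that the completed group algebra $kG$ is catenary if $p>2$. We give a short proof from textbook facts, valid for every $p$. We show that every nonzero ideal in a prime factor ring of $kG$ contains a nonzero central element, and then apply a principal ideal theorem. The argument includes a short proof, over finite fields, of Ardakov's control theorem for nilpotent groups.

## 1. Introduction

Throughout, $p$ is a prime and $k$ is a finite field of characteristic $p$. An *analytic group* means a compact $p$-adic analytic group. Its completed group algebra is $kG=\varprojlim k[G/V]$, where $V$ runs over the open normal subgroups. A ring is *catenary* if any two saturated chains of prime ideals with the same endpoints have the same length. We write $\operatorname{Dim}$ for the Hilbert–Samuel dimension of a module, recalled in §2.

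**Theorem A.** *Let $G$ be a nilpotent-by-finite analytic group. Then $kG$ is catenary. More precisely, for primes $P\subseteq Q$, every saturated chain of primes from $P$ to $Q$ has length $\operatorname{Dim}kG/P-\operatorname{Dim}kG/Q$, and*
$$\operatorname{ht}P+\operatorname{Dim}kG/P=\dim G .$$

### Previous results

Ardakov [A1] proved that if $N$ is a nilpotent $p$-valuable group, then every faithful prime of $kN$ is generated by elements of $kZ(N)$. His proof works over any field of characteristic $p$. It rests on the construction of a noncommutative valuation and on Mahler expansions of automorphisms. See [JW] for the current state of this subject.

Woods [W] proved that $kG$ is catenary for nilpotent-by-finite $G$ and $p>2$. This is the only earlier proof that I know. It uses Ardakov's theorem and three further papers:

- a structure theory for $G$ [W1];
- a description of the largest prime factor rings of $kG$ as matrix rings [W2];
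- a prime extension theorem [W3], which is the source of the hypothesis $p>2$.

It then treats orbitally sound groups with Roseblade's height function [R]. It reaches general $G$ through vertices, sources and induced ideals, following Letzter and Lorenz [LL].

### What is new

We deduce Theorem A from two statements about a prime factor ring $A$ of $kG$.

**(I)** Every nonzero ideal of $A$ contains a nonzero central element (Proposition 11).

**(II)** Factoring out a prime minimal over a nonzero central element lowers the dimension by exactly one (Proposition 10).

There are two simplifications. First, (I) passes from an open normal subgroup to $G$ in one paragraph. This removes the need for [W1, W2, W3], orbital soundness and induced ideals. Second, we prove the required form of Ardakov's theorem directly (§3). One chart of a blow-up, the Artin–Rees lemma and a finite difference take the place of the valuation and the Mahler expansions.

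No result of [A1, W, W1, W2, W3] is assumed. As far as I know, these two arguments and the case $p=2$ of Theorem A are new. We do not reprove the finer descriptions of prime ideals in those papers, since catenarity does not need them.

The method behind (II) is Gabber's. It was developed by Goodearl and Lenagan [GL] and by Yekutieli and Zhang [YZ, Theorems 2.19, 2.22, 2.23], and was applied to $q$-commutative power series rings by Letzter and Wang [LW]. We prove what we need of it in §4.

## 2. Background

We use the following standard facts, together with Nakayama's lemma, Hilbert's basis theorem and the Nullstellensatz. Ideals are two-sided, and noetherian means left and right noetherian.

**Noetherian rings** [GW]. An ideal of a noetherian ring has finitely many primes minimal over it, and it contains a product of these primes, with repetitions allowed. A nonzero ideal of a prime noetherian ring contains a regular element (Goldie). A nonzero central element of a prime ring is regular.

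**Nilpotent groups** [KM, §16]. In a nilpotent group, every nontrivial normal subgroup meets the centre nontrivially, and the torsion elements form a subgroup. In a torsion-free nilpotent group roots are unique, so $x$ and $x^m$ have the same centraliser for $m\ge1$.

**Completed group algebras** [DDMS, Chapters 7–9], [AB]. Analytic groups are topologically finitely generated. Their closed subgroups, and their quotients by closed normal subgroups, are analytic. Every open subgroup of an analytic group $G$ contains a uniform pro-$p$ group that is open and normal in $G$.

The ring $kG$ is compact and noetherian, so its one-sided ideals are closed. The span of $G$ is dense in it. If $G$ is pro-$p$, then $kG$ is local, with maximal ideal the augmentation ideal $\mathfrak m_G$ and residue field $k$.

If $H\le G$ is closed, then $kG$ is flat over $kH$, being a product of copies of this noetherian ring. If $H$ is open, $kG$ is free over $kH$ on a set of coset representatives. If $H$ is closed and normal, then $kG/(H-1)kG=k(G/H)$.

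**Dimension.** Let $N$ be uniform of dimension $n$, and put $R=kN$ and $\mathfrak m=\mathfrak m_N$. Then $R$ is $\mathfrak m$-adically complete and $\operatorname{gr}R\cong k[X_1,\dots,X_n]$ [DDMS, Theorem 7.24]. In particular $R$ is a domain.

For a finitely generated left $R$-module $M$, let $\operatorname{Dim}M$ be the Krull dimension of $\operatorname{gr}M$. It is the degree of the polynomial that equals $\dim_k M/\mathfrak m^tM$ for large $t$. We put $\operatorname{Dim}0=-\infty$ and treat right modules in the same way. Write $E^iM=\operatorname{Ext}^i_R(M,R)$.

- **(D1)** If $M'\subseteq M$, then $\operatorname{Dim}M=\max(\operatorname{Dim}M',\operatorname{Dim}M/M')$. If moreover $M'\cong M\neq0$, then $\operatorname{Dim}M/M'<\operatorname{Dim}M$.
- **(D2)** $E^iM=0$ for $i<n-\operatorname{Dim}M$, and $\operatorname{Dim}E^iM\le n-i$ for all $i$.

These are the familiar facts about polynomial rings, lifted to $R$ by good filtrations. For (D2) one uses that $\operatorname{gr}E^iM$, for a suitable good filtration, is a subquotient of $\operatorname{Ext}^i_{\operatorname{gr}R}(\operatorname{gr}M,\operatorname{gr}R)$. See [B] or [LvO, Chapters II–III].

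We also need the following well-known lemma.

**Lemma 1.** *Let $H$ be a closed normal subgroup of an analytic group $G$, and let $P$ be a prime of $kG$. Then $P\cap kH$ is the intersection of a finite $G$-orbit of primes of $kH$.*

*Proof.* The group $G$ permutes the primes minimal over $P\cap kH$. Let $I_1,\dots,I_s$ be the intersections over the orbits. Some product of the $I_j$ lies in $P$. Also $I_j\,kG=kG\,I_j$, since both sides are the closed span of $I_jG=GI_j$. As $P$ is prime, some $I_j$ lies in $P$, and then $I_j=P\cap kH$. ∎

## 3. Faithful primes for nilpotent groups

Let $H$ be an analytic pro-$p$ group and $I$ an ideal of $kH$. Put $I^\dagger=\{h\in H:h-1\in I\}$, a closed normal subgroup. The ideal $I$ is *faithful* if $I^\dagger=1$. A closed subgroup $K\le H$ *controls* $I$ if $I=(I\cap kK)kH$.

We begin with three elementary lemmas. A stronger form of the first is in [A2].

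**Lemma 2.** *The intersection of a chain of closed subgroups controlling $I$ controls $I$. Hence, by Zorn's lemma, there is a minimal controlling subgroup, and there is one minimal among the normal controlling subgroups.*

*Proof.* By Nakayama's lemma and $kH=k+\mathfrak m_H$, a subgroup $K$ controls $I$ if and only if $I=(I\cap kK)+I\mathfrak m_H$.

Let $(K_\alpha)$ be the chain and $K$ its intersection. For each open normal subgroup $V$ of $H$, compactness gives an $\alpha$ with $K_\alpha\subseteq KV$. Thus $\bigcap kK_\alpha=kK$. For $f\in I$, the compact sets $(f+I\mathfrak m_H)\cap kK_\alpha$ are nonempty and nested. They therefore have a common point, which lies in $I\cap kK$. ∎

**Lemma 3** (Artin–Rees, Krull). *Let $B$ be a prime noetherian ring and $\mathfrak b$ a proper ideal generated by central elements.*

*(a) For each regular $x\in B$ there is an integer $C\ge 0$ such that $xy\in\mathfrak b^{t+C}$ implies $y\in\mathfrak b^t$, for all $y\in B$ and $t\ge0$.*

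*(b) $\bigcap_t\mathfrak b^t=0$.*

*Proof.* The Rees ring $\bigoplus_t\mathfrak b^t$ is generated over $B$ by finitely many central elements, so it is noetherian. Its right ideal $\bigoplus_t(xB\cap\mathfrak b^t)$ is therefore generated in degrees at most some $C$. Then $xB\cap\mathfrak b^{t+C}\subseteq x\mathfrak b^t$, which gives (a).

If $\bigcap_t\mathfrak b^t$ were nonzero, it would contain a regular element $x$. Then (a) with $y=1$ and $t=1$ would give $1\in\mathfrak b$. ∎

**Lemma 4** (a chart of a blow-up). *Let $A$ be a prime noetherian local $k$-algebra with maximal ideal $\mathfrak n$ and $A/\mathfrak n=k$. Let $\Sigma$ be a set of central elements, at least one of them nonzero. Then there exist*

- *a nonzero element $u\in\Sigma$,*
- *a prime noetherian ring $B$ with $A\subseteq B\subseteq A[u^{-1}]$ and $u^{-1}\Sigma\subseteq B$, and*
- *a ring homomorphism $\varepsilon$ from $B$ onto a finite field $\mathbb F$ with $\varepsilon(\mathfrak n)=0$.*

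*Proof.* Choose nonzero $u_1,\dots,u_r\in\Sigma$ generating the ideal $\mathfrak a=\Sigma A$. Put $B_i=A[u_1/u_i,\dots,u_r/u_i]\subseteq A[u_i^{-1}]$. This ring is noetherian and contains $u_i^{-1}\Sigma$. It is prime because each of its nonzero ideals meets $A$ nontrivially.

Suppose $\mathfrak nB_i=B_i$ for all $i$. Clearing denominators gives a $t\ge1$ with $u_i^t\in\mathfrak n\mathfrak a^t$ for all $i$. Every monomial of degree $rt$ in $u_1,\dots,u_r$ is divisible by some $u_i^t$, so $\mathfrak a^{rt}=\mathfrak n\mathfrak a^{rt}$. Nakayama's lemma gives $\mathfrak a^{rt}=0$, which is impossible as $u_1$ is regular.

So some $B_i/\mathfrak nB_i$ is nonzero. It is a finitely generated commutative $k$-algebra, and hence maps onto a finite field. Take $u=u_i$ and $B=B_i$. ∎

The next proposition is the main step. The idea of shrinking a controlling subgroup by means of high $p$-power iterates of an automorphism is Ardakov's [A1]. For abelian groups, compare Chai's rigidity theorem [C].

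**Proposition 5.** *Let $H$ be a torsion-free analytic pro-$p$ group with centre $Z$, and let $\mathfrak q$ be a faithful prime of $kH$. Let $\gamma$ be a continuous automorphism of $H$ that preserves $\mathfrak q$ and acts trivially on $H/Z$ and on $Z/Z^{p^2}$. Then the fixed subgroup $H^\gamma$ controls $\mathfrak q$.*

*Proof.* **Step 1: the powers of $\gamma$.** The map $\psi(h)=h^{-1}\gamma(h)$ is a continuous homomorphism $H\to Z$ with kernel $H^\gamma$. The group $Z$ is a free $\mathbb Z_p$-module of finite rank, and $\gamma|_Z=1+\delta$ with $\delta\in p^2\operatorname{End}(Z)$. For $m\ge1$ we have $\gamma^m(h)=h\cdot\sigma_m(\psi(h))$, where
$$\sigma_m=\sum_{i=0}^{m-1}(1+\delta)^i=\sum_{i\ge1}\binom mi\delta^{i-1}\in\operatorname{End}(Z).$$

Since $v_p(i!)\le i-1$, we have $\delta^{i-1}/i!\in p^{i-1}\operatorname{End}(Z)$. So $\theta=\sum_{i\ge1}(-\delta)^{i-1}/i$ converges and is congruent to $1$ modulo $p$. In particular it is invertible. Moreover
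$$\binom mi-\frac{(-1)^{i-1}m}{i}\in\frac{m^2}{i!}\,\mathbb Z,$$
so $\sigma_m\equiv m\theta$ modulo $m^2\operatorname{End}(Z)$. Thus $\lambda=\theta\circ\psi$ is a continuous homomorphism $H\to Z$ with kernel $H^\gamma$, and
$$\gamma^m(h)\in h\,\lambda(h)^m\,Z^{m^2}.$$

Now regard $\gamma$ as a linear operator on $kH$. Let $q$ be a power of $p$ and let $e\ge1$. The binomial theorem gives, for $h\in H$,
$$(\gamma^q-1)^e(h)\equiv h\,(\lambda(h)^q-1)^e=h\,(\lambda(h)-1)^{eq}\tag{1}$$
modulo the ideal generated by the elements $z^{q^2}-1=(z-1)^{q^2}$ with $z\in Z$.

**Step 2: a smaller subgroup.** Let $K$ be a minimal closed subgroup controlling $\mathfrak q$. It suffices to prove that $\lambda(K)=1$, so suppose otherwise.

Put $A=kH/\mathfrak q$. As $\mathfrak q$ is faithful, we may identify $H$ with its image in $A$. Apply Lemma 4 to $\Sigma=\{\lambda(h)-1:h\in K\}$ to obtain $u$, $B$ and $\varepsilon:B\to\mathbb F$. For $h\in K$ put
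$$w(h)=u^{-1}(\lambda(h)-1),$$
a central element of $B$. We have $w(gh)=w(g)+\lambda(g)w(h)$ and $\varepsilon(\lambda(g))=1$. So $\varepsilon\circ w$ is a homomorphism $K\to(\mathbb F,+)$. It takes the value $1$, because $u\in\Sigma$.

Its kernel $U$ is closed, since $h\in U$ exactly when $\lambda(h)-1$ lies in the ideal $A\cap u\ker\varepsilon$ of $A$. Hence $U$ is a proper open subgroup of $K$. We shall show that $U$ controls $\mathfrak q$, contradicting the choice of $K$.

**Step 3: $U$ controls $\mathfrak q$.** Let $\iota:K\to\{0,1\}$ be the indicator function of $K\setminus U$. Let $\rho:kK\to kK$ be the continuous linear map with $\rho(h)=\iota(h)h$ for $h\in K$. Put $e=|\mathbb F|-1$, so that $\varepsilon(w(h))^e=\iota(h)$.

Let $\mathfrak b$ be the ideal of $B$ generated by the central elements of $B$ that lie in $\ker\varepsilon$. It contains $z-1$ for $z\in Z$, and $w(h)^e-\iota(h)$ for $h\in K$. Taking $q$-th powers gives $w(h)^{eq}-\iota(h)\in\mathfrak b^q$. Writing a bar for images in $A$, we obtain from (1)
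$$\overline{(\gamma^q-1)^e(f)}-u^{eq}\,\overline{\rho(f)}\ \in\ A\cap\bigl(u^{eq}\mathfrak b^q+\mathfrak b^{q^2}\bigr)\tag{2}$$
for every $f\in K$. The left side is linear and continuous in $f$. The right side is an ideal of $A$, hence closed. So (2) holds for all $f\in kK$.

Now take $f\in\mathfrak q\cap kK$. The first term in (2) vanishes, because $\gamma$ preserves $\mathfrak q$. So there is $y_q\in\mathfrak b^q$ with
$$u^{eq}\bigl(\overline{\rho(f)}-y_q\bigr)\in\mathfrak b^{q^2}.$$
Let $C$ be the constant of Lemma 3(a) for $x=u$. For $q>eC$ we have $q^2\ge q+eqC$. Cancelling $u$ a total of $eq$ times therefore gives $\overline{\rho(f)}\in\mathfrak b^q$. This holds for all large $q$, so $\overline{\rho(f)}=0$ by Lemma 3(b).

Thus the projection $\pi=1-\rho:kK\to kU$ preserves $\mathfrak q\cap kK$. Every $f\in kK$ equals $\sum_g\pi(fg^{-1})g$, where $g$ runs over representatives of the cosets $Ug$ in $K$. Hence $\mathfrak q\cap kK=(\mathfrak q\cap kU)kK$, and $U$ controls $\mathfrak q$. ∎

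**Theorem 6** (cf. Ardakov [A1]). *Let $N$ be a nilpotent analytic pro-$p$ group. Every faithful prime $P$ of $kN$ is controlled by the centre $Z(N)$.*

*Proof.* The group $N$ is torsion-free. Otherwise it has a central element $z$ of order $p$, and the central nilpotent element $z-1$ lies in $P$, contrary to faithfulness.

Let $H$ be minimal among the closed normal subgroups controlling $P$. By Lemma 1, $P\cap kH=\mathfrak q_1\cap\dots\cap\mathfrak q_s$ for an $N$-orbit of primes $\mathfrak q_i$ of $kH$.

Each $\mathfrak q_i$ is faithful. Indeed, its stabiliser $N_i$ has finite index in $N$ and contains $\mathfrak q_i^\dagger$ as a normal subgroup. If $\mathfrak q_i^\dagger\ne1$, it contains an element $z\ne1$ of $Z(N_i)$. This $z$ commutes with a positive power of each element of $N$, so it is central in $N$. Then $z-1$ lies in every conjugate of $\mathfrak q_i$, and hence in $P$, a contradiction.

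Suppose that $H$ is not central in $N$. Choose $g\in N$ whose image in the nilpotent group $N/C_N(H)$ is central and nontrivial. Then $H_0=C_H(g)$ is a proper closed subgroup of $H$. It is normal in $N$, since all conjugates of $g$ act on $H$ in the same way. Also $[H,g]\subseteq H\cap C_N(H)=Z(H)$.

Choose $m\ge1$ such that conjugation by $g^m$ preserves every $\mathfrak q_i$ and is trivial on the finite group $Z(H)/Z(H)^{p^2}$. Since $C_H(g^m)=H_0$, Proposition 5 shows that $H_0$ controls every $\mathfrak q_i$. By flatness of $kH$ over $kH_0$,
$$P\cap kH=\bigcap_i\bigl((\mathfrak q_i\cap kH_0)kH\bigr)=(P\cap kH_0)kH .$$
So $H_0$ controls $P$, contradicting the choice of $H$. Hence $H\subseteq Z(N)$. ∎

## 4. A principal ideal theorem

In this section $G$ is any analytic group, and $N$ is an open normal uniform subgroup, of dimension $n=\dim G$. Put $S=kG$, $R=kN$ and $\mathfrak m=\mathfrak m_N$. Subquotients of $S$ are regarded as left $R$-modules. An $R$-module is *$d$-pure* if all its nonzero finitely generated submodules have dimension $d$.

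**Lemma 7.** *Let $P$ be a prime of $S$, and put $A=S/P$ and $d=\operatorname{Dim}A$. Then $A$ is $d$-pure. For every ideal $I\supsetneq P$ we have $\operatorname{Dim}S/I<d$ and $I\cap R\supsetneq P\cap R$.*

*Proof.* The ideal $I/P$ contains a regular element $x$ of $A$, and $Ax\cong A$. By (D1), $\operatorname{Dim}I/P=d$ and $\operatorname{Dim}S/I<d$.

For any ideal $J$ of $S$, the ring $S/J$ contains $R/(J\cap R)$ and is a finitely generated module over it. So the two have the same dimension. It follows that $I\cap R\ne P\cap R$.

Let $T$ be the largest left $R$-submodule of $A$ of dimension less than $d$. For $a\in A$, the module $Ta$ is an image of $T$. For $g\in G$, the module $gT$ has the same dimension as $T$, because $g$ normalises $R$ and $\mathfrak m$. So $T$ is an ideal of $A$, and $T=0$ by the first paragraph. ∎

**Lemma 8.** *Let $Q$ be a prime of $S$ minimal over an ideal $I$. There is an ideal $J\supseteq I$ with $J\not\subseteq Q$ and $\operatorname{Dim}J/I\le\operatorname{Dim}S/Q$.*

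*Proof.* We first show that, for all ideals $X,Y$ of $S$,
$$\operatorname{Dim}XY/XQY\le\operatorname{Dim}S/Q.\tag{3}$$
As $Y$ is a finitely generated left ideal, $XY/XQY$ is an image of a finite direct sum of copies of $X/XQ$. So we may assume $Y=S$.

The right $R$-module $X/\mathfrak mX$ is finite, so $X\mathfrak m^a\subseteq\mathfrak mX$ for some $a\ge1$. Hence $X\mathfrak m^{at}\subseteq\mathfrak m^tX$ for all $t$. Write $X=x_1S+\dots+x_bS$. The surjection $S^b\to X$, $(s_i)\mapsto\sum x_is_i$, shows that
$$\dim_k X/(XQ+\mathfrak m^tX)\le b\cdot\dim_k S/(Q+\mathfrak m^{at}S).$$
Comparing degrees in $t$ gives (3).

Now take a product of primes minimal over $I$ that is contained in $I$. Delete the factors equal to $Q$ one at a time, and call the remaining product $J_0$ (an empty product is $S$). By (3), each deletion enlarges the product by a module of dimension at most $\operatorname{Dim}S/Q$. No remaining factor lies in $Q$, so $J_0\not\subseteq Q$. Take $J=J_0+I$. ∎

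**Lemma 9** (Gabber's maximality principle). *Let $0\le d\le n$, let $L$ be a $d$-pure left $R$-module, and let $M\subseteq L$ be a finitely generated submodule. Suppose that every finitely generated submodule of $L/M$ has dimension at most $d-2$. Then $L$ is finitely generated.*

*Proof.* Put $j=n-d$. Let $X$ be any finitely generated left or right $R$-module with $\operatorname{Dim}X\le d$. Take a resolution $F_\bullet\to X$ by finitely generated free modules. With $F_i^*=\operatorname{Hom}_R(F_i,R)$, form the complex
$$\mathcal C=[F_0^*\to F_1^*\to\dots\to F_{j+1}^*]$$
in degrees $0,\dots,j+1$. By (D2), its only cohomology is $E^jX$ in degree $j$ and a finitely generated module $D$ in degree $j+1$. So in the derived category there is an exact triangle
$$(E^jX)[-j]\to\mathcal C\to D[-j-1]\to .$$
We draw two conclusions from it.

(a) *There is a map $X\to E^jE^jX$ whose kernel has dimension less than $d$.* Indeed, $\operatorname{Hom}(\mathcal C,R)=\operatorname{coker}(F_1\to F_0)=X$. Applying $\operatorname{Hom}(-,R)$ to the triangle therefore gives an exact sequence $E^{j+1}D\to X\to E^jE^jX$. By (D2), $\operatorname{Dim}E^{j+1}D\le d-1$.

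(b) *If $T$ is finitely generated and $\operatorname{Dim}T\le d-2$, then $\operatorname{Hom}(T,E^jX)=\operatorname{Ext}^1(T,E^jX)=0$.* Indeed, $E^iT=0$ for $i\le j+1$ by (D2). Since $\mathcal C$ consists of free modules in nonnegative degrees, $\operatorname{Ext}^i(T,\mathcal C)=0$ for $i\le j+1$. So for $i=j$ and $i=j+1$ both outer terms vanish in the exact sequence
$$\operatorname{Ext}^{i-j-2}(T,D)\to\operatorname{Ext}^{i-j}(T,E^jX)\to\operatorname{Ext}^i(T,\mathcal C).$$

By (a) and purity, $M$ embeds in the finitely generated module $\widetilde M=E^jE^jM$. By (D2) we may apply (b) to $X=E^jM$. It shows that the embedding extends uniquely to a map $M'\to\widetilde M$ for each finitely generated $M'$ with $M\subseteq M'\subseteq L$. By uniqueness, these maps glue to a map $L\to\widetilde M$. Its kernel embeds in $L/M$, so it is zero by purity. Thus $L$ embeds in a noetherian module. ∎

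**Proposition 10.** *Let $P$ be a prime of $S$ and $c$ a nonzero central element of $A=S/P$. If $Q/P$ is a prime minimal over $cA$, then $\operatorname{Dim}S/Q=\operatorname{Dim}A-1$.*

*Proof.* Put $d=\operatorname{Dim}A$. By Lemma 7, $\operatorname{Dim}S/Q\le d-1$. Suppose that $\operatorname{Dim}S/Q\le d-2$.

The module $A[c^{-1}]$ is the increasing union of the modules $c^{-s}A\cong A$, so it is $d$-pure. Let $L/A$ be the sum of all finitely generated $R$-submodules of $A[c^{-1}]/A$ of dimension at most $d-2$. By (D1) and Lemma 9, $L$ is finitely generated. So $L\subseteq c^{-s}A$ for some $s\ge0$.

The prime $Q/P$ is also minimal over $c^{s+1}A$. Lemma 8, applied to the preimage of this ideal in $S$, gives an ideal $J\supseteq c^{s+1}A$ of $A$ with $J\not\subseteq Q/P$ and $\operatorname{Dim}J/c^{s+1}A\le d-2$. Then $c^{-s-1}J\subseteq L\subseteq c^{-s}A$. Hence $J\subseteq cA\subseteq Q/P$, a contradiction. ∎

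## 5. Central elements and catenarity

**Proposition 11.** *Let $G$ be a nilpotent-by-finite analytic group, $P$ a prime of $kG$, and $I\supsetneq P$ an ideal. Then $I/P$ contains a nonzero central element of $kG/P$.*

*Proof.* We may assume $I\ne kG$.

**Case 1: $G$ is nilpotent and pro-$p$.** Passing to $G/P^\dagger$, we may assume that $P$ is faithful. Put $Z=Z(G)$. We claim that every prime $Q\supseteq I$ contains an element of $kZ\setminus P$.

If $Q^\dagger\ne1$, take $z-1$ with $1\ne z\in Q^\dagger\cap Z$. If $Q^\dagger=1$, then $Q\cap kZ$ generates $Q$ by Theorem 6, so it is not contained in $P$. This proves the claim.

The ideal $I$ contains a product of such primes $Q$. The corresponding product of central elements lies in $I$, and it is not in $P$ because $P$ is prime.

**Case 2: $G$ is arbitrary.** The closure of a nilpotent subgroup of finite index is open and nilpotent. So $G$ has a nilpotent open normal uniform subgroup $N$. Put $R=kN$.

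By Lemma 1, $P\cap R=\mathfrak p_1\cap\dots\cap\mathfrak p_s$ for distinct conjugate primes $\mathfrak p_i$ of $R$. They form a finite orbit, so none contains another. By Lemma 7, $I\cap R\supsetneq P\cap R$, so after renumbering $I\cap R\not\subseteq\mathfrak p_1$. Therefore the ideal $(I\cap R)\mathfrak p_2\cdots\mathfrak p_s$ has nonzero image in $R/\mathfrak p_1$. By Case 1, it contains an element that is nonzero and central modulo $\mathfrak p_1$. This element is zero modulo the other $\mathfrak p_i$. Its image $a$ in
$$\overline R=R/(P\cap R)\subseteq\prod_iR/\mathfrak p_i$$
is thus central and not nilpotent.

The group $G$ acts by conjugation on the centre of $\overline R$ through the finite group $G/N$. The polynomial
$$\prod_{gN\in G/N}\bigl(X-gag^{-1}\bigr)$$
has $a$ as a root, so it is not a power of $X$. Let $c$ be a nonzero coefficient other than the leading one. Then $c$ lies in $I/P$. It commutes with $\overline R$ and with $G$, so it is central in $kG/P$. ∎

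**Proof of Theorem A.** Let $P\subsetneq Q$ be primes of $kG$ with no prime strictly between them. By Proposition 11, $Q/P$ contains a nonzero central element $c$ of $kG/P$. Then $Q/P$ is minimal over the ideal generated by $c$. By Proposition 10,
$$\operatorname{Dim}kG/Q=\operatorname{Dim}kG/P-1 .$$
So for arbitrary primes $P\subseteq Q$, every saturated chain from $P$ to $Q$ has length $\operatorname{Dim}kG/P-\operatorname{Dim}kG/Q$. Hence $kG$ is catenary.

For the height formula, it remains to show that $\operatorname{Dim}kG/P_0=\dim G$ for each minimal prime $P_0$. Lemma 8 with $I=0$ gives a nonzero ideal $J$ with $\operatorname{Dim}J\le\operatorname{Dim}kG/P_0\le\dim G$. Since $kG$ is free over the domain $R$ of §4, the ideal $J$ contains a copy of $R$. So $\operatorname{Dim}J=\dim G$, and equality holds throughout. ∎

## References

- [A1] K. Ardakov, *Prime ideals in nilpotent Iwasawa algebras*, Invent. Math. 190 (2012), 439–503.
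- [A2] K. Ardakov, *The controller subgroup of one-sided ideals in completed group rings*, Contemp. Math. 562 (2012).
- [AB] K. Ardakov and K. A. Brown, *Ring-theoretic properties of Iwasawa algebras: a survey*, Doc. Math., Extra Volume Coates (2006), 7–33.
- [B] J.-E. Björk, *The Auslander condition on Noetherian rings*, Lecture Notes in Math. 1404, Springer, 1989, 137–173.
- [C] C.-L. Chai, *A rigidity result for $p$-divisible formal groups*, Asian J. Math. 12 (2008), 193–202.
- [DDMS] J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, *Analytic pro-$p$ groups*, 2nd ed., Cambridge University Press, 1999.
- [GL] K. R. Goodearl and T. H. Lenagan, *Catenarity in quantum algebras*, J. Pure Appl. Algebra 111 (1996), 123–142.
- [GW] K. R. Goodearl and R. B. Warfield, *An introduction to noncommutative Noetherian rings*, 2nd ed., Cambridge University Press, 2004.
- [JW] A. Jones and W. Woods, *New directions in the study of prime ideals in rational, nilpotent Iwasawa algebras*, arXiv:2603.26626.
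- [KM] M. I. Kargapolov and Ju. I. Merzljakov, *Fundamentals of the theory of groups*, Springer, 1979.
- [LL] E. S. Letzter and M. Lorenz, *Polycyclic-by-finite group algebras are catenary*, Math. Res. Lett. 6 (1999), 183–194.
- [LW] E. S. Letzter and L. Wang, *Prime ideals of $q$-commutative power series rings*, arXiv:0707.3627.
- [LvO] H. Li and F. van Oystaeyen, *Zariskian filtrations*, Kluwer, 1996.
- [R] J. E. Roseblade, *Prime ideals in group rings of polycyclic groups*, Proc. London Math. Soc. (3) 36 (1978), 385–447.
- [W] W. Woods, *On the catenarity of virtually nilpotent mod-$p$ Iwasawa algebras*, arXiv:1708.06143.
- [W1] W. Woods, *On the structure of virtually nilpotent compact $p$-adic analytic groups*, arXiv:1608.03137.
- [W2] W. Woods, *Maximal prime homomorphic images of mod-$p$ Iwasawa algebras*, arXiv:1608.07755.
- [W3] W. Woods, *Extensions of almost faithful prime ideals in virtually nilpotent mod-$p$ Iwasawa algebras*, arXiv:1610.03740.
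- [YZ] A. Yekutieli and J. J. Zhang, *Rings with Auslander dualizing complexes*, J. Algebra 213 (1999), 1–51.
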